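\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\rk}{\mathrm k}
\newcommand{\ri}{\mathrm i}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oL}{\operatorname{L}}
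\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\tw}[1]{{}^\sigma\!{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Blasius-Deligne conjecture by integration by parts]
{A short proof of the Blasius-Deligne conjecture for standard
$L$-functions of symplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Sun and Tian established a reciprocity law for the critical
values of standard $L$-functions of symplectic type for $\GL_{2n}$, over any
number field and for all balanced algebraic twists. We give a short proof of
their theorem, with the same hypotheses and the same periods. Its main step,
the archimedean period relation, is deduced from one integration by parts in
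relative Lie algebra cohomology and the Cayley-Capelli identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne \cite{D79} and Blasius \cite{B97} predict that finitely many periods
account for the critical values of an $L$-function and of its twists. For the
standard $L$-functions of symplectic type, such a statement was proved by Jiang,
Liu, Sun and Tian \cite{JLST25}. The purpose of this paper is to prove their
theorem by a simpler method.

Let $\rk$ be a number field, $\BA=\rk_\infty\times\BA_f$ its adele ring, and $\CE$
the set of its embeddings $\iota$ into $\BC$. Let $\Pi=\Pi_\infty\otimes\Pi_f$ be a
regular algebraic irreducible cuspidal automorphic representation of
$\GL_{2n}(\BA)$, $n\geq1$. Its coefficient system is the irreducible algebraic
representation $F=F_\mu$ of $\GL_{2n}(\rk\otimes_\BQ\BC)$ for which
$\Pi_\infty\otimes F^\vee$ has nonzero cohomology. Here
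$\mu=(\mu^\iota_1\geq\dots\geq\mu^\iota_{2n})_{\iota\in\CE}$ is the highest weight.
We suppose that $\Pi$ is of symplectic type, and fix a Hecke character $\eta$ such
that $\eta^n$ is the central character of $\Pi$ and
\begin{equation}\label{pole}
\oL(s,\Pi,\wedge^2\otimes\eta^{-1})\ \text{ has a pole at } s=1.
\end{equation}
Then $\eta$ is algebraic, by \eqref{eta} below.

For $\nu\in\BZ^{\CE}$ and a character $\varepsilon:\rk_\infty^\times\to\{\pm1\}$, put
$\chi_{\nu,\varepsilon}:=\varepsilon\prod_\iota\iota^{\nu^\iota}$. An algebraic Hecke
character $\chi$ has \emph{type} $(\nu,\varepsilon)$ if
$\chi_\infty=\chi_{\nu,\varepsilon}$. (In \cite{JLST25} the type is written
$(\chi_\natural,\chi^\natural)$.)

\begin{dfn}
An element $\nu\in\BZ^\CE$ is \emph{balanced} if
$-\mu^\iota_n\leq\nu^\iota\leq-\mu^\iota_{n+1}$ for all $\iota$. We put
\[
\Omega_{\mu,\nu}:=\ri^{\sum_{\iota}\sum_{j=1}^n(\mu_j^\iota+\nu^\iota)},
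\qquad \ri=\sqrt{-1}.
\]
\end{dfn}

Let $\psi$ be the character of $\rk\backslash\BA$ with
$\psi_\infty(x)=\exp(2\pi\ri\sum_\iota\iota(x))$. The Gauss sum of $\chi$ is
\begin{equation}\label{gauss}
\CG(\chi):=\prod_{v\nmid\infty}\int_{\CO_v^\times}
\chi_v(y_vx)^{-1}\psi_v(y_vx)\,dx\ \in\BC^\times,
\end{equation}
where $\CO_v^\times$ has volume one and $y_v$ generates the conductor of $\psi_v$
divided by that of $\chi_v$.

Let $\sigma\in\Aut(\BC)$. By \cite[Th\'eor\`eme 3.13]{Cl90}, the $\sigma$-twist of
$\Pi_f$ is the finite part of a regular algebraic cuspidal representation
$\tw\Pi$, of weight $\tw\mu=(\mu^{\sigma^{-1}\iota})_\iota$. Likewise
$\sigma\circ\chi_f$ is the finite part of a Hecke character $\tw\chi$, of type
$(\tw\nu,\varepsilon)$. The stabilizer of the pair $(\Pi,\eta)$ is
$\CA:=\Aut(\BC/E)$, where the number field $E=\BQ(\Pi,\eta)$ is the compositum of the
two rationality fields. Let $\Upsilon\subset\Aut(\BC)$ be a subgroup, or just a subset
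containing $1$, such that $(\tw\Pi,\tw\eta)$ satisfies \eqref{pole} for all
$\sigma\in\Upsilon$. This condition depends only on $\sigma\CA$, so we may and do
assume that $\Upsilon=\Upsilon\CA$.

\begin{thm}[Blasius-Deligne conjecture]\label{main}
For each $\varepsilon$, let
$\{\Omega_\varepsilon(\tw\Pi,\tw\eta)\}_{\sigma\in\Upsilon/\CA}$ be any family of Shalika
periods as in Definition \ref{period}. Let $\chi$ be an algebraic Hecke character of
type $(\nu,\varepsilon)$ with $\nu$ balanced. Then the complete $L$-functions satisfy
\begin{equation}\label{reci}
\sigma\left(\frac{\oL(\frac12,\Pi\otimes\chi)}
{\Omega_{\mu,\nu}\,\CG(\chi)^n\,\Omega_\varepsilon(\Pi,\eta)}\right)
=\frac{\oL(\frac12,\tw\Pi\otimes\tw\chi)}
{\Omega_{\mu,\nu}\,\CG(\tw\chi)^n\,\Omega_\varepsilon(\tw\Pi,\tw\eta)}
\qquad(\sigma\in\Upsilon).
\end{equation}
In particular, the number in parentheses lies in $\BQ(\Pi,\eta,\chi)$.
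\end{thm}

\begin{rmk}
The case $n=1$ goes back to Manin, Shimura, Harder and Hida. For general $n$ and
totally real $\rk$, the modular symbols used here were studied by Ash and Ginzburg
\cite{AG94} and by Grobner and Raghuram \cite{GR14}. The result of \cite{GR14}
contains an undetermined archimedean constant for each critical point. Januszewski
\cite{Jan16} studied these constants through rational structures on Harish-Chandra
modules. Jiang, Sun and Tian \cite{JST19} compared them over all number fields, for
twists of finite order, by means of uniform cohomological test vectors.
\end{rmk}

\begin{rmk}
Theorem \ref{main} and its normalizations are due to \cite{JLST25}. There the
archimedean constants are compared with those of weight zero by a translation
functor, following \cite{LLS24}. This requires Shalika functionals that are
normalized compatibly in different weights. They are obtained from the local theory
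of Jacquet-Shalika integrals developed in \cite{JLST26}, and are controlled through
open orbit integrals and modifying factors.
\end{rmk}

Our proof never changes the weight, so none of this is needed. We compare two
neighbouring values of $\nu$ directly. Let $D$ be the determinant of the $n\times n$
matrix of commuting root vectors in the unipotent radical of the Shalika subgroup. In
the Shalika model, $D$ multiplies the integrand of the zeta integral by
$(2\pi\ri)^n\det$, and so it shifts $\nu$ by one. On $F$ it acts as Cayley's operator
$\det(\partial)$. The cocycle condition allows us to move $D$ from one side to the other
(Lemma \ref{parts}), and this proves the archimedean period relation
(Theorem \ref{APR}).

That argument is the new point of the paper. Lemma \ref{parts} is modelled on Wigner's
lemma \cite[Chapter I]{BW00}, and for $\GL_2$ over $\BQ$ the argument amounts to
integrating $\int_0^{\ri\infty}e^{2\pi\ri z}z^m\,dz$ by parts. The action of root vectors by
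polynomials in the Shalika model was used for estimates in \cite{FJ93,AGJ09}.

We also prove the non-vanishing hypothesis at infinity (Theorem \ref{NV}), for all
weights and for real and complex places at once. Here the two ideas are borrowed: a
linear functional constructed in \cite{CJLT20,LT20}, and Sun's highest weight argument
\cite{S17,S19}. Applying the latter to a Levi subgroup reduces the problem to $\GL_2$,
so that we do not need the test vector theorems of those papers. The remaining steps
follow the pattern of \cite{GR14,JLST25}. No result of \cite{JST19,JLST25,JLST26} is used.

Section \ref{sec:FJ} fixes notation and states the known facts on zeta integrals.
Sections \ref{sec:APR} and \ref{sec:NV} contain the two archimedean theorems, and
Section \ref{sec:NAPR} treats the finite places. Section \ref{sec:MS} introduces the
global modular symbol. The periods are defined, and Theorem \ref{main} is proved, in
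Section \ref{sec:end}.

\section{Shalika Models and Friedberg-Jacquet Integrals}\label{sec:FJ}

\subsection{Notation}
Put $G:=\GL_{2n}\supset H:=\GL_n\times\GL_n$. Let $K$ be the standard maximal compact
subgroup of $G_\infty:=G(\rk_\infty)$, and put $C:=K\cap H_\infty$. A superscript $0$
denotes the identity component. Gothic letters denote complexified Lie algebras, so
$\g=\prod_\iota\mathfrak{gl}_{2n}(\BC)$. We have $\g=\fk\oplus\BC\oplus\p$, where $\BC$
comes from the central subgroup $\BR_+^\times$, and $\p$ is spanned by the Hermitian
matrices $X$ over $\rk_\infty$ with $\sum_\iota\iota(\tr X)=0$. Fix a basis
$Y_1,\dots,Y_d$ of $\q:=\p\cap\h$ consisting of such matrices, and put
\[
e:=Y_1\wedge\dots\wedge Y_d\in\wedge^d\p .
\]

The vector $e$ determines an invariant orientation and an invariant measure on
$H_\infty/\BR^\times_+C^0$. Giving volume one to $C^0$ and to $H(\widehat\CO)$, we get a
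Haar measure $dh$ on $H(\BA)/\BR_+^\times$. We also fix Haar measures on
$\GL_n(\rk_\infty)$ and $\GL_n(\BA_f)$, with $\GL_n(\widehat\CO)$ of volume one. The same
choices are used for all $\tw\Pi$.

For a local or global character $\chi$, define a character of $H$ by
\[
\xi_{\chi,s}(\diag(h_1,h_2)):=
\chi\Big(\frac{\det h_1}{\det h_2}\Big)\,
\Big|\frac{\det h_1}{\det h_2}\Big|^{s-\frac12}\,\eta(\det h_2)^{-1},
\qquad \xi_\chi:=\xi_{\chi,\frac12}.
\]
Write $u(X):=\left[\begin{smallmatrix}1_n&X\\0&1_n\end{smallmatrix}\right]$. The Shalika
subgroup $S$ consists of the matrices $u(X)\diag(g,g)$, and $\varphi_\eta$ is its
character $\psi(\tr X)\eta(\det g)$.

\subsection{Zeta integrals}
We use the following known results.

\smallskip
\noindent\textbf{(A)} By \eqref{pole} and \cite[Section 8]{JS90}, the map
\[
\phi\mapsto W_\phi,\qquad W_\phi(g):=\int_{S(\rk)\BR_+^\times\backslash S(\BA)}
\phi(xg)\varphi_\eta(x)^{-1}\,dx,
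\]
is nonzero on $\Pi$. Local Shalika models are unique \cite[Theorem A]{CS20}. We
therefore realize $\Pi_v$, $\Pi_\infty$ and $\Pi_f$ as their unique models in
$\Ind_S^G\varphi_\eta$, and identify $\Pi$ with $\Pi_\infty\otimes\Pi_f$ through
$\phi\mapsto W_\phi$.

\smallskip
\noindent\textbf{(B)} (\cite[Propositions 3.1, 3.2]{FJ93}, \cite[Sections 3--5]{AGJ09}.)
For $W\in\Pi_v$ and a character $\chi$ of $\rk_v^\times$, the integral
\[
\oZ(s,W,\chi):=\int_{\GL_n(\rk_v)}W(\diag(g,1_n))\,\chi(\det g)\,|\det g|^{s-\frac12}\,dg
\]
converges for large $\Re(s)$. The quotient
$\oZ^\circ(s,W,\chi):=\oZ(s,W,\chi)/\oL(s,\Pi_v\otimes\chi)$ is entire in $s$, and
\[
\oZ^\circ(s,hW,\chi)=\xi_{\chi,s}(h)^{-1}\oZ^\circ(s,W,\chi)\qquad(h\in H(\rk_v)).
\]
It is continuous in $(s,W)$ if $v\mid\infty$, and is a Laurent polynomial in $q_v^{-s}$
otherwise. It is identically $1$ for some $W$, which at almost all places can be taken
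to be the spherical vector with $W(1)=1$. We use the same notation over $\rk_\infty$,
$\BA_f$ and $\BA$.

\smallskip
\noindent\textbf{(C)} (\cite[Proposition 2.3]{FJ93}.) For $\phi\in\Pi$ and large $\Re(s)$,
\[
\int_{H(\rk)\BR_+^\times\backslash H(\BA)}\phi(h)\,\xi_{\chi,s}(h)\,dh=\oZ(s,W_\phi,\chi),
\]
and the left side converges for all $s$ to an entire function. We normalize the measure
in (A), independently of $\Pi$, so that no constant appears here.

\smallskip
\noindent\textbf{(D)} (\cite[Theorem B]{CS20}.) For all but countably many characters
$\xi$ of $H(\rk_v)$, one has $\dim\Hom_{H(\rk_v)}(\Pi_v,\xi)\leq1$.

\subsection{The archimedean components}
For $1\le j\le 2n$, put $j^*:=2n+1-j$ and $a_j^\iota:=\mu_j^\iota+n+\frac12-j$.

\smallskip
\noindent\textbf{(E)} Let $v$ be the place given by $\iota$, so that $\bar\iota=\iota$ if
$v$ is real. Then $\Pi_v$ is essentially tempered, and the restriction of its
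$L$-parameter to $\BC^\times$ is
$\bigoplus_{j=1}^{2n}z^{a^\iota_j}\bar z^{a^{\bar\iota}_{j^*}}$
\cite[Section 3.5 and Lemme 4.9]{Cl90}. By \eqref{pole}, this parameter preserves a
symplectic form up to the similitude $\eta_v$ (\cite{AS06,HS16}; see
\cite[Section 5]{GR13}).
\smallskip

Since the $a_j^\iota$ decrease strictly, the form pairs the $j$-th line with the $j^*$-th.
These two lines span a subrepresentation, whose determinant is therefore $\eta_v$. It
follows that $w_\iota:=\mu^\iota_j+\mu^\iota_{j^*}$ is independent of $j$, and that
\begin{equation}\label{eta}
\eta_\infty=\prod_\iota\iota^{w_\iota}.
\end{equation}
(At a real place the determinant is $\mathrm{sgn}^{m}|\cdot|^{w_\iota}$, where
$m=a^\iota_j-a^\iota_{j^*}+1\equiv w_\iota \bmod 2$.) Moreover, $\Pi_\infty$ is obtained
by normalized parabolic induction from
\begin{equation}\label{rho}
\rho:=\rho_1\widehat\otimes\cdots\widehat\otimes\rho_n,
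\end{equation}
where $\rho_j$ is the representation of $\GL_2(\rk_\infty)$ whose parameters are given by
the lines $j$ and $j^*$. Each $\rho_j$ is generic, with central character $\eta_\infty$.

If $\nu$ is balanced, then $a_j^\iota+\nu^\iota$ is positive for $j\le n$ and negative for
$j>n$. With $\Gamma_\BC(s):=2(2\pi)^{-s}\Gamma(s)$, this gives
\begin{equation}\label{Linf}
\oL(\tfrac12,\Pi_\infty\otimes\chi_{\nu,\varepsilon})
=\prod_{\iota\in\CE}\prod_{j=1}^n\Gamma_\BC(\mu_j^\iota+\nu^\iota+n+1-j).
\end{equation}
This number is finite, so $\oZ(s,W,\chi_{\nu,\varepsilon})$ is holomorphic at $s=\frac12$.

\subsection{The coefficient system}
Realize $F$ as the space of regular functions $f$ on $G(\rk\otimes_\BQ\BC)$ such that
$f(bg)=\mu(b)f(g)$ for lower triangular $b$, with the action by right translation. Put
$\xi_\nu:=\bigotimes_\iota({\det}^{\nu^\iota}\boxtimes{\det}^{-\nu^\iota-w_\iota})$. By the
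branching law from $G$ to $H$ (see \cite[Section 6.3]{GR14}), for balanced $\nu$ there is
a nonzero $f_\nu\in F$ with
\[
hf_\nu=\xi_\nu(h)^{-1}f_\nu\qquad(h\in H(\rk\otimes_\BQ\BC)).
\]

Let $J$ be the antidiagonal permutation matrix of size $n$. For
$\lambda=(\lambda_1\ge\dots\ge\lambda_n\geq0)$, let
$\Delta_\lambda:=\prod_{j=1}^n\Delta_j^{\lambda_j-\lambda_{j+1}}$, where $\lambda_{n+1}=0$ and
$\Delta_j$ is the leading $j\times j$ minor. Explicit branching laws of the following kind
are familiar from the theory of $p$-adic $L$-functions \cite{BDGJW}.

\begin{lem}\label{fnu}
A vector of $F$ on which $H$ acts by $\xi_\nu^{-1}$ is determined by its value at
$\gamma_0:=\left[\begin{smallmatrix}1_n&1_n\\0&J\end{smallmatrix}\right]$. If we normalize
$f_\nu(\gamma_0)=1$, as we do from now on, then
\[
f_\nu\left(\begin{bmatrix}1_n&X\\0&J\end{bmatrix}\right)
=\prod_\iota\Delta_{\lambda^\iota}(X^\iota),
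\qquad \lambda^\iota_j:=\mu_j^\iota+\nu^\iota,\quad X=(X^\iota)_{\iota}.
\]
\end{lem}

\begin{proof}
Let $b$ be lower triangular and $b'$ upper triangular, both invertible. Then
\[
\begin{bmatrix}1_n&bb'\\0&J\end{bmatrix}
=\begin{bmatrix}b&0\\0&Jb'^{-1}J\end{bmatrix}\gamma_0
\begin{bmatrix}b^{-1}&0\\0&b'\end{bmatrix}.
\]
The value of an eigenvector $f$ at this matrix is therefore
\[
f(\gamma_0)\prod_{\iota,j}\iota(b_{jj}b'_{jj})^{\lambda_j^\iota}
=f(\gamma_0)\prod_\iota\Delta_{\lambda^\iota}((bb')^\iota).
\]
The products $bb'$ are Zariski dense in the space of matrices, so the formula holds for
$f$, up to the factor $f(\gamma_0)$. By $H$-equivariance it determines $f$ on the block
upper triangular matrices, hence on the big cell, hence everywhere.
\end{proof}

\section{Archimedean Period Relations}\label{sec:APR}

The representation $\Pi_\infty$ is essentially unitary and has the infinitesimal character
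of $F$. Hence all differentials in the $(\g,\BR_+^\times K^0)$-cochain complex of
$\Hom(F,\Pi_\infty)$ vanish \cite[Proposition II.3.1]{BW00}, and
\[
\CH(\Pi_\infty):=\oH^d(\g,\BR^\times_+K^0;\Pi_\infty\otimes F^\vee)
=\Hom_{K^0}(\wedge^d\p\otimes F,\Pi_\infty).
\]
For balanced $\nu$, the normalized archimedean modular symbol is
\[
\wp_{\nu,\varepsilon}:\CH(\Pi_\infty)\to\BC,\qquad
\kappa\mapsto\Omega_{\mu,\nu}\,
\oZ^\circ\big(\tfrac12,\kappa(e\otimes f_\nu),\chi_{\nu,\varepsilon}\big).
\]

\begin{thm}[Archimedean Period Relation]\label{APR}
The functional $\wp_\varepsilon:=\wp_{\nu,\varepsilon}$ is the same for all balanced $\nu$.
\end{thm}

In the next lemma, $\g^{\otimes r}$ carries the adjoint action, and its elements operate on
$\g$-modules through the enveloping algebra.

\begin{lem}[Integration by parts]\label{parts}
Let $\zeta$ be a linear functional on $\Pi_\infty$, let $D\in\g^{\otimes r}$, and let
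$f\in F$. If $\h$ annihilates $\zeta\otimes D\otimes f$, then
\[
\zeta\big(D\,\kappa(e\otimes f)\big)=\zeta\big(\kappa(e\otimes Df)\big)
\qquad\text{for all }\kappa\in\CH(\Pi_\infty).
\]
\end{lem}

\begin{proof}
Put $V:=\Hom(F,\Pi_\infty)$. View $\kappa$ as a closed alternating $V$-valued $d$-form on
$\g$ that vanishes when one argument lies in $\fk\oplus\BC$. Put
$m:=\kappa(Y_1,\dots,Y_d)\in V$, and define $\delta,\alpha_1,\dots,\alpha_d\in\Hom(\g,V)$ by
\[
\delta(X):=X\circ m-m\circ X,\qquad
\alpha_i(X):=\kappa(Y_1,\dots,Y_{i-1},X,Y_{i+1},\dots,Y_d).
\]
Since $[Y_i,Y_j]\in\fk$, the cocycle identity at $(X,Y_1,\dots,Y_d)$ reads
\[
\delta(X)=\sum_{i=1}^d\big(Y_i\cdot\alpha_i(X)-\alpha_i([Y_i,X])\big).
\]
In other words,
\begin{equation}\label{exact}
\delta=\sum_{i=1}^dY_i\cdot\alpha_i\ \in\ \h\cdot\Hom(\g,V).
\end{equation}

Define $B:\g^{\otimes r}\otimes\Hom(\g,V)\otimes F\to\Pi_\infty$ by
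\[
B(X_1\otimes\dots\otimes X_r,\alpha,f'):=
\sum_{j=1}^rX_1\cdots X_{j-1}\,\big(\alpha(X_j)(X_{j+1}\cdots X_rf')\big).
\]
This map is $\g$-equivariant, because it is composed of action maps and evaluation maps.
By hypothesis, the functional $\alpha\mapsto\zeta(B(D,\alpha,f))$ is then $\h$-invariant, so
it vanishes at $\delta$ by \eqref{exact}. For $\alpha=\delta$ the sum defining $B$
telescopes, and $B(D,\delta,f)=D\,m(f)-m(Df)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{APR}]
The balanced elements form a box in $\BZ^\CE$. It is thus enough to compare balanced $\nu$
and $\nu'$, where $\nu'$ is obtained by adding $1$ to a single coordinate $\nu^\iota$. Let
$U_{pq}$ be the matrix unit at position $(p,n+q)$ in the $\iota$-factor of $\g$, and put
\[
D:=\frac1{n!}\sum_{p,q\in\mathfrak S_n}\mathrm{sgn}(pq)\,
U_{p(1)q(1)}\otimes\dots\otimes U_{p(n)q(n)},\qquad
c:=\prod_{j=1}^n(\mu_j^\iota+\nu^\iota+n+1-j).
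\]
The $U_{pq}$ commute, and $D$ operates as $\det(U_{pq})$. The group $H_\infty$ acts on $D$
by the character $\iota(\det h_1/\det h_2)=\xi_{\nu'}\xi_\nu^{-1}$.

Let $W\in\Pi_\infty$. Differentiating
$W(\diag(g,1_n)u(X))=\psi(\tr gX)\,W(\diag(g,1_n))$ in $X$ shows that $U_{pq}$ multiplies
the function $g\mapsto W(\diag(g,1_n))$ by $2\pi\ri\,\iota(g_{qp})$. Hence
\begin{equation}\label{DW}
\oZ(s,DW,\chi_{\nu,\varepsilon})=(2\pi\ri)^n\,\oZ(s,W,\chi_{\nu',\varepsilon}),
\end{equation}
first for large $\Re(s)$, and then at $s=\frac12$ by continuation.

For $f\in F$, the element $U_{pq}$ acts on the polynomial $X\mapsto f(\diag(1_n,J)u(X))$ as
$\partial/\partial X^\iota_{pq}$. The Cayley-Capelli identity
(\cite[Section VII.1]{FK94}, \cite{HU91}) states that
\[
\det\Big(\frac{\partial}{\partial X_{pq}}\Big)\,\Delta_{\lambda+(1,\dots,1)}
=\prod_{j=1}^n(\lambda_j+n+1-j)\cdot\Delta_\lambda .
\]
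As $H$ acts on $Df_{\nu'}$ by $\xi_\nu^{-1}$, Lemma \ref{fnu} gives
\begin{equation}\label{Df}
Df_{\nu'}=c\,f_\nu .
\end{equation}

By (B) and \eqref{eta}, $\h$ acts on $\zeta:=\oZ(\frac12,\cdot,\chi_{\nu,\varepsilon})$ by the
differential of $\xi_\nu$. So Lemma \ref{parts} applies to $\zeta\otimes D\otimes f_{\nu'}$.
Together with \eqref{DW} and \eqref{Df}, it yields
\[
(2\pi\ri)^n\,\oZ\big(\tfrac12,\kappa(e\otimes f_{\nu'}),\chi_{\nu',\varepsilon}\big)
=c\,\oZ\big(\tfrac12,\kappa(e\otimes f_{\nu}),\chi_{\nu,\varepsilon}\big).
\]
Passing from $\nu$ to $\nu'$ multiplies the $L$-factor \eqref{Linf} by $c/(2\pi)^n$, and
multiplies $\Omega_{\mu,\nu}$ by $\ri^n$. Therefore
$\wp_{\nu',\varepsilon}(\kappa)=\wp_{\nu,\varepsilon}(\kappa)$.
\end{proof}

\section{Non-vanishing Hypothesis at Infinity}\label{sec:NV}

\begin{thm}\label{NV}
For every $\varepsilon$, the functional $\wp_\varepsilon$ is nonzero.
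\end{thm}

In this section, fix a balanced $\nu$ and write $\chi:=\chi_{\nu,\varepsilon}$. Let
$v_1,\dots,v_{2n}$ be the standard basis of $\rk_\infty^{2n}$. Let
$M\cong\GL_2(\rk_\infty)^n$ be the subgroup preserving each plane
$\langle v_j,v_{n+j}\rangle$, and let $P\supset M$ be the stabilizer of the flag obtained by
adding these planes in order. By \eqref{rho} we may identify $\Pi_\infty$ with
$\Ind_P^{G_\infty}\rho$.

Put $K_M:=K\cap M$, and let $\tau=\bigotimes_{j,v}\tau_{j,v}$ be the minimal $K_M$-type of
$\rho$. Let $v$ be given by $\iota$. If $v$ is real, then $\tau_{j,v}$ is the two-dimensional
representation of $\mathrm O(2)$ with weights $\pm(a^\iota_j-a^\iota_{j^*}+1)$. If $v$ is
complex, it is the representation of $\mathrm U(2)$ with highest weight
$(a^\iota_j-a^{\bar\iota}_{j^*},\,a^\iota_{j^*}-a^{\bar\iota}_{j})$.

The group $C$ acts on $e$ by the restriction of the character
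$k\mapsto\prod_{v\text{ real}}(\det k_v)^{n+1}$ of $K$. Let $V$ be the $K$-module
$\wedge^d\p\otimes F$, twisted by this character and by $\varepsilon\circ\det$. The twist does
not change the action of $K^0$, and $C$ acts on
\[
x:=e\otimes f_\nu\in V
\]
by $\xi_\chi^{-1}$.

\begin{lem}\label{beta}
There is a $K_M$-equivariant linear map $\beta:V\to\tau$ with $\beta(x)\neq0$.
\end{lem}

\begin{proof}
Put $R:=\diag(n,\dots,2,1)$ and
$\Theta:=\ri\left[\begin{smallmatrix}0&-R\\R&0\end{smallmatrix}\right]\in\fk$, where $\ri$ is
the scalar of the complexification. In each factor of $\g$, the matrix $\Theta$ has the
decreasing eigenvalues $n,\dots,1,-1,\dots,-n$ on the basis $b_1,\dots,b_{2n}$ given by
$b_j=v_j+\ri v_{n+j}$ and $b_{j^*}=v_j-\ri v_{n+j}$ for $j\le n$. The signs of the eigenvalues
of $\operatorname{ad}\Theta$ thus define a triangular decomposition
$\g=\g_-\oplus\ft\oplus\g_+$. The subspace $\ft\cap\fk$ is a Cartan subalgebra for $K_M$.

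The involution $\vartheta:=\operatorname{Ad}\diag(1_n,-1_n)$ has fixed space $\h$, preserves
$\p$, and sends $\Theta$ to $-\Theta$. So it exchanges $\g_+$ and $\g_-$, and
\[
\g=\g_-+\ft+\h,\qquad
\q=\{X+\vartheta X\mid X\in\p\cap\g_+\}\oplus(\q\cap\ft).
\]
By the first equality, $f_\nu$ generates $F$ under $\g_-+\ft$. Hence its component $f_+$ on
the highest weight line is nonzero. By the second, the component $e_+$ of $e$ in the top
eigenspace of $\Theta$ on $\wedge^d\p$ is a generator of
$\wedge^d\big((\p\cap\g_+)\oplus(\q\cap\ft)\big)$. So $x_+:=e_+\otimes f_+\neq0$ is the
component of $x$ in the top eigenspace of $\Theta$ on $V$. In particular $\fk\cap\g_+$
annihilates $x_+$.

We compute the weight of $x_+$ under $\ft\cap\fk$, writing $\epsilon_j$ for the weight of $b_j$.
\begin{itemize}
\item At a real place, $\epsilon_{j^*}=-\epsilon_j$, and $\p\cap\g_+$ has the weights
$2\epsilon_j$ ($j\le n$) and $\epsilon_j\pm\epsilon_l$ ($j<l\le n$). For $j\le n$, the $j$-th
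coordinate of the weight of $x_+$ is
\[
(2n+2-2j)+(\mu^\iota_j-\mu^\iota_{j^*})=a_j^\iota-a_{j^*}^\iota+1>0.
\]
\item At a complex place, identified with $\BC$ by $\iota$, the weights of $\p\cap\g_+$ are
$\epsilon_j-\epsilon_l$ ($j<l\le2n$). Since $\bar b_j=b_{j^*}$, for $j\le 2n$ the $j$-th
coordinate is
\[
(2n+1-2j)+(\mu^\iota_j-\mu^{\bar\iota}_{j^*})=a_j^\iota-a_{j^*}^{\bar\iota}.
\]
\end{itemize}
Thus $x_+$ is a highest weight vector for $K_M^0$ whose weight is the highest weight of
$\tau$, and it generates a copy of $\tau$ under $K_M$. Let $\beta$ be the orthogonal
projection onto this copy, for a $K$-invariant inner product on $V$. As $\Theta$ is
self-adjoint, $(\beta(x),x_+)=(x,x_+)=(x_+,x_+)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NV}]
Let $\ell_s:\rho\to\BC$ be the tensor product of the normalized Hecke integrals of the
$\rho_{j,v}$, that is, of the functionals $\oZ^\circ(s,\cdot,\chi_v)$ for $\GL_2$. It is
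continuous in $s$ and the vector jointly, it is entire in $s$, and it transforms under the
diagonal torus by $\xi_{\chi,s}^{-1}$. We need the following classical fact
\cite[Proposition 1 and Theorem 1]{P08}: if $0\ne W\in\tau_{j,v}$ satisfies
$\diag(t,1)W=\chi_v(t)^{-1}W$ whenever $|t|=1$, then the Hecke integral of $W$ is a nonzero
constant multiple of $\oL(s,\rho_{j,v}\otimes\chi_v)$.

The compact diagonal group $C\cap M$ acts on $\beta(x)$ by $\xi_\chi^{-1}$. Its eigenspaces in
$\tau$ are lines spanned by pure tensors. Hence
\begin{equation}\label{ell}
\ell_{1/2}(\beta(x))\neq0.
\end{equation}

The group $P\cap H_\infty$ is the upper triangular Borel subgroup of $H_\infty$. Its modular
character is the restriction of $\delta_P^{1/2}$, since both send $\diag(t_1,\dots,t_{2n})$ to
$\prod_{j\le n}|t_jt_{n+j}|^{n+1-2j}$. For $\phi\in\Ind_P^{G_\infty}\rho$, the function
$h\mapsto\xi_{\chi,s}(h)\ell_s(\phi(h))$ is therefore a density on
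$(P\cap H_\infty)\backslash H_\infty$. Its integral
\[
\Lambda_s(\phi):=\int_C\xi_\chi(k)\,\ell_s(\phi(k))\,dk\qquad(\mathrm{vol}(C)=1)
\]
is continuous in $\phi$ and entire in $s$. It satisfies
$\Lambda_s(h\phi)=\xi_{\chi,s}(h)^{-1}\Lambda_s(\phi)$ for $h\in H_\infty$.

By (B), choose $\phi_0$ with $\oZ^\circ(s,\phi_0,\chi)\equiv1$. Applying (D) at each
archimedean place, we get
\[
\Lambda_s=\Lambda_s(\phi_0)\,\oZ^\circ(s,\cdot,\chi)
\]
for all but countably many $s$, hence for all $s$.

Now define a $K$-map $\kappa:V\to\Ind_{K_M}^K\tau\subset\Pi_\infty$ by
$\kappa(y)(k):=\beta(ky)$. It is an element of $\CH(\Pi_\infty)$. Since $C$ acts on $x$ by
$\xi_\chi^{-1}$, we have $\Lambda_{1/2}(\kappa(x))=\ell_{1/2}(\beta(x))$, which is nonzero by
\eqref{ell}. Thus $\oZ^\circ(\frac12,\kappa(x),\chi)\neq0$.
\end{proof}

\section{Non-archimedean Period Relations}\label{sec:NAPR}

Let $t_\sigma\in\widehat\BZ^\times\subset\BA_f^\times$ be the value of the cyclotomic character
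at $\sigma$, so that $\sigma(\psi_f(x))=\psi_f(t_\sigma x)$. Following \cite{GR14}, put
\[
\tw W(g):=\sigma\big(W(\mathbf t_\sigma^{-1}g)\big),\qquad
\mathbf t_\sigma:=\diag(t_\sigma1_n,1_n).
\]
This is a semilinear action of $\Aut(\BC)$ on functions on $G(\BA_f)$. It commutes with right
translations, and it carries $\Ind_S^G\varphi_\eta$ to $\Ind_S^G\varphi_{\tw\eta}$. By the
uniqueness in (A), each $\sigma\in\Upsilon$ maps $\Pi_f$ onto $\tw\Pi_f$. In particular $\CA$
acts on $\Pi_f$.

\begin{lem}\label{fixedW}
Some nonzero vector of $\Pi_f$ is fixed by $\CA$.
\end{lem}

\begin{proof}
Choose an integer $N\geq1$ such that the principal congruence subgroup
$K(N)\subset G(\widehat\CO)$ has a nonzero space $V$ of invariants in $\Pi_f$. This space is
finite-dimensional and $\CA$-stable. Put $E':=E(e^{2\pi\ri/N})$ and $\CA':=\Aut(\BC/E')$.

For $\sigma\in\CA'$, the element $\mathbf t_\sigma$ is central in $H(\BA_f)$ and lies in $K(N)$,
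which is normal in $G(\widehat\CO)$. Hence
\[
\tw W(y)=\sigma(W(y))\qquad\text{for }W\in V,\ y\in H(\BA_f)G(\widehat\CO).
\]
By the Iwasawa decomposition, the evaluations at such $y$ span the dual of $V$. Choose a basis
among them. The dual basis of $V$ is then fixed by $\CA'$. So $V^{\CA'}$ is a nonzero
$E'$-vector space with a semilinear action of $\CA/\CA'=\mathrm{Gal}(E'/E)$. By Hilbert's
Theorem 90 it contains a nonzero fixed vector.
\end{proof}

For an algebraic Hecke character $\chi$ and $W\in\Pi_f$, put
\[
\wp_{\chi_f}(W):=\CG(\chi)^n\,\oZ^\circ(\tfrac12,W,\chi_f).
\]
This functional is nonzero by (B).

\begin{prp}\label{NAPR}
For $\sigma\in\Upsilon$, we have $\sigma(\wp_{\chi_f}(W))=\wp_{\tw\chi_f}(\tw W)$.
\end{prp}

\begin{proof}
Since $W$ is right invariant under $u(X)$ for all small $X$, the function
$g\mapsto W(\diag(g,1_n))$ vanishes outside a compact set of matrices over $\BA_f$. For each
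$r\in\BQ_{>0}$, the part of its support where $|\det g|=r$ is thus compact in $\GL_n(\BA_f)$.
So $\oZ(s,W,\chi_f)$ is a Dirichlet series $\sum_rc_r(W,\chi)\,r^{s-1/2}$, whose coefficients
\[
c_r(W,\chi)=\int_{|\det g|=r}W(\diag(g,1_n))\,\chi_f(\det g)\,dg
\]
are finite sums of values of the integrand with rational weights. The substitution
$g\mapsto t_\sigma^{-1}g$ gives
\[
\sigma(c_r(W,\chi))=\tw\chi_f(t_\sigma)^{-n}\,c_r(\tw W,\tw\chi).
\]

By \cite[Lemme 4.6]{Cl90}, $\sigma$ carries the coefficients of $\oL(s,\Pi_v\otimes\chi_v)^{-1}$,
as a polynomial in $q_v^{1/2-s}$, to those of $\oL(s,\tw\Pi_v\otimes\tw\chi_v)^{-1}$. The
coefficients of the finite Dirichlet series $\oZ^\circ(s,W,\chi_f)$ therefore obey the same
rule as the $c_r$, and so does their sum $\oZ^\circ(\frac12,W,\chi_f)$. Finally, the
substitution $x\mapsto t_\sigma^{-1}x$ in \eqref{gauss} gives
$\sigma(\CG(\chi))=\tw\chi_f(t_\sigma)\,\CG(\tw\chi)$.
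\end{proof}

\section{Cohomology Groups and Modular Symbols}\label{sec:MS}

Put
\[
\CX_G:=G(\rk)\backslash G(\BA)/\BR_+^\times K^0,\qquad
\CX_H:=H(\rk)\backslash H(\BA)/\BR_+^\times C^0 .
\]
Their cohomology is understood as a direct limit over finite levels. The $G(\rk)$-modules $F$
and $F^\vee$ define local systems on both spaces.

Let $\sigma$ act on $\rk\otimes_\BQ\BC$ through the second factor. The formula
$\tw f(g):=\sigma(f(\sigma^{-1}g))$ defines a $\sigma$-linear $G(\rk)$-isomorphism
$F_\mu\to F_{\tw\mu}$. As $\gamma_0$ is rational, it sends $f_\nu$ to $f_{\tw\nu}$, by Lemma
\ref{fnu}. It induces a $\sigma$-linear $G(\BA_f)$-isomorphism of compactly supported Betti
cohomology groups
\begin{equation}\label{betti}
\oH^d_c(\CX_G,F_\mu^\vee)\to\oH^d_c(\CX_G,F_{\tw\mu}^\vee),\qquad\omega\mapsto\tw\omega .
\end{equation}
We use the following standard description of cuspidal cohomology.

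\smallskip
\noindent\textbf{(F)} The elements of
\[
\CH(\Pi):=\Hom_{K^0}(\wedge^d\p\otimes F,\Pi)=\CH(\Pi_\infty)\otimes\Pi_f
\]
are closed, rapidly decreasing $F^\vee$-valued forms on $\CX_G$. Rapidly decreasing forms
compute compactly supported cohomology, and $\CH(\Pi)$ embeds in $\oH_c^d(\CX_G,F^\vee)$
\cite[Section 5]{Bo81}. Its image is the whole $\Pi_f$-isotypic subspace, by \cite{Fr98} and
\cite{JS81}, so \eqref{betti} carries $\CH(\Pi)$ onto $\CH(\tw\Pi)$ (see also
\cite[Section 3.5]{Cl90}).
\smallskip

Let $\chi$ be a Hecke character of type $(\nu,\varepsilon)$, with $\nu$ balanced. The global
modular symbol is
\[
\CP_\chi:\CH(\Pi)\to\BC,\qquad
\omega\mapsto\int_{H(\rk)\BR_+^\times\backslash H(\BA)}\omega(e\otimes f_\nu)(h)\,\xi_\chi(h)\,dh .
\]
By (B), (C) and Theorem \ref{APR}, for $\kappa\in\CH(\Pi_\infty)$ and $W\in\Pi_f$ we have
\begin{equation}\label{factor}
\CP_\chi(\kappa\otimes W)=
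\frac{\oL(\frac12,\Pi\otimes\chi)}{\Omega_{\mu,\nu}\,\CG(\chi)^n}\;
\wp_\varepsilon(\kappa)\,\wp_{\chi_f}(W).
\end{equation}

\begin{prp}\label{global}
For $\sigma\in\Upsilon$, we have $\sigma(\CP_\chi(\omega))=\CP_{\tw\chi}(\tw\omega)$.
\end{prp}

\begin{proof}
Consider the $F$-valued function on $H(\BA)$ given by
\[
s_\chi(h):=\xi_\chi(h)\,h_\infty f_\nu=\xi_{\chi_f}(h_f)\,\varepsilon(\det h_\infty)\,f_\nu,
\]
where the equality uses \eqref{eta}. The first expression shows that $s_\chi$ is
$H(\rk)$-equivariant. The second shows that it is locally constant, and that $\sigma$ carries
it to $s_{\tw\chi}$. In particular $s_\chi\in\oH^0(\CX_H,F)$.

Let $C_f\subset H(\BA_f)$ be a neat open compact subgroup fixing $\omega$ and $s_\chi$. Then
$\CX_H/C_f$ is a $d$-manifold oriented by $e$, and its map to a finite level of $\CX_G$ is
proper \cite{A80}. Restricting $\omega$ and contracting with $s_\chi$, we obtain a class
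$\langle\omega,s_\chi\rangle\in\oH^d_c(\CX_H/C_f,\BC)$. It is represented by the rapidly
decreasing form whose value on $e$ at $h$ is $\omega(e\otimes f_\nu)(h)\,\xi_\chi(h)$. By the
choice of $dh$,
\[
\CP_\chi(\omega)=\mathrm{vol}(C_f)\int_{\CX_H/C_f}\langle\omega,s_\chi\rangle .
\]
Here $\mathrm{vol}(C_f)\in\BQ$. Restriction, contraction and evaluation on the fundamental
class are operations in Betti cohomology that commute with $\sigma$.
\end{proof}

\section{Shalika Periods and the Blasius-Deligne Conjecture}\label{sec:end}

By Schur's lemma, $\CH(\Pi_\infty)=\Hom_{G(\BA_f)}(\Pi_f,\CH(\Pi))$. For each
$\sigma\in\Upsilon$ there is therefore a unique $\sigma$-linear bijection
$\kappa\mapsto\tw\kappa$ from $\CH(\Pi_\infty)$ to $\CH(\tw\Pi_\infty)$ such that
\begin{equation}\label{tensor}
\tw{(\kappa\otimes W)}=\tw\kappa\otimes\tw W\qquad(W\in\Pi_f).
\end{equation}
If $\kappa$ is fixed by $\CA$, then $\tw\kappa$ depends only on $\sigma\CA$. Write
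$\tw\wp_\varepsilon$ for the functional of Theorem \ref{APR} attached to $(\tw\Pi,\tw\eta)$.

\begin{lem}\label{kappa}
There is an $\CA$-fixed vector $\kappa_\varepsilon\in\CH(\Pi_\infty)$ such that
$\tw\wp_\varepsilon(\tw\kappa_\varepsilon)\neq0$ for all $\sigma\in\Upsilon$.
\end{lem}

\begin{proof}
If $V_0$ is an $E$-vector space, then every $\CA$-stable subspace of $V_0\otimes_E\BC$ is
defined over $E$ \cite[Lemme 3.2.1]{Cl90}. Apply this first to $F$, inside the coordinate ring
of $\mathrm{Res}_{\rk/\BQ}G$. We obtain a $G(\rk)$-stable $E$-form of $F$, hence an $E$-form of
$\oH^d_c(\CX_G,F^\vee)$ that induces the action \eqref{betti} of $\CA$. Apply it next to the
subspace $\CH(\Pi_\infty)\otimes W$ of this cohomology group, with $W$ as in Lemma
\ref{fixedW}. We find that $\CH(\Pi_\infty)^\CA$ spans $\CH(\Pi_\infty)$.

By Theorem \ref{NV}, for each of the finitely many $\sigma\in\Upsilon/\CA$, the $\sigma$-linear
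map $\kappa\mapsto\tw\wp_\varepsilon(\tw\kappa)$ is then nonzero on $\CH(\Pi_\infty)^\CA$. An
$E$-vector space is not a finite union of proper subspaces, and the lemma follows.
\end{proof}

\begin{dfn}[Shalika periods]\label{period}
Choose any $\kappa_\varepsilon$ as in Lemma \ref{kappa}, and put
\[
\Omega_\varepsilon(\tw\Pi,\tw\eta):=\tw\wp_\varepsilon(\tw\kappa_\varepsilon)^{-1}\in\BC^\times
\qquad(\sigma\in\Upsilon/\CA).
\]
\end{dfn}

\begin{rmk}
These are the periods of \cite{JLST25}, with the orientation line trivialized by $e$. In that
paper $\kappa_\varepsilon$ is also required to lie in the eigenspace of $K/K^0$ on which
$\wp_\varepsilon$ is nonzero. This does not change the resulting families, because
$\wp_\varepsilon$ factors through the projection onto that eigenspace, and the projection
commutes with $\sigma$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $W\in\Pi_f$ with $\wp_{\chi_f}(W)\neq0$. By Proposition \ref{global} and \eqref{tensor},
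\[
\sigma\big(\CP_\chi(\kappa_\varepsilon\otimes W)\big)
=\CP_{\tw\chi}(\tw\kappa_\varepsilon\otimes\tw W).
\]
The element $\tw\nu$ is balanced for $\tw\mu$, and $\Omega_{\tw\mu,\tw\nu}=\Omega_{\mu,\nu}$.
Applying \eqref{factor} to both sides, we get
\begin{multline*}
\sigma\left(\frac{\oL(\frac12,\Pi\otimes\chi)}
{\Omega_{\mu,\nu}\,\CG(\chi)^n\,\Omega_\varepsilon(\Pi,\eta)}\right)
\sigma\big(\wp_{\chi_f}(W)\big)\\
=\frac{\oL(\frac12,\tw\Pi\otimes\tw\chi)}
{\Omega_{\mu,\nu}\,\CG(\tw\chi)^n\,\Omega_\varepsilon(\tw\Pi,\tw\eta)}\;
\wp_{\tw\chi_f}(\tw W).
\end{multline*}
By Proposition \ref{NAPR}, the last factors on the two sides are equal and nonzero. Cancelling
them gives \eqref{reci}. The algebraicity follows by letting $\sigma$ run over
$\Aut(\BC/\BQ(\Pi,\eta,\chi))\subset\CA\subset\Upsilon$.
\end{proof}

\end{document}
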